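\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title[Combes-Thomas bounds by a geometric series]{Combes-Thomas bounds for XXZ spin systems\\ on general graphs by a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Combes-Thomas bound of Fischbacher and Stolz for the Ising phase of XXZ spin systems on general graphs. After loops are attached to the configurations of small surface measure, the Green function becomes a convergent series over walks, and the bound is the tail of a geometric series. No exponential conjugation and no a priori resolvent estimate are needed. The prefactor and the decay rate both improve, and neither depends explicitly on the maximal degree of the graph. We also deduce that low energy eigenstates and spectral projections decay exponentially away from the classical droplet configurations.
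\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the Ising phase of the XXZ spin chain, down-spins lower their energy by clustering, and the states directly above the ground state gap are close to superpositions of single clusters, or \emph{droplets} \cite{NS}. This is made quantitative by a Combes-Thomas bound, i.e., by exponential decay of a Green function on the graph of $N$-particle configurations. The vertex degrees of this graph grow with $N$, so the usual form of the bound, e.g.\ \cite{CT,Kirsch}, gives a rate of order $1/N$. Rates independent of $N$ were found for the chain by Elgart, Klein and Stolz \cite{EKS} and, for sufficiently large anisotropy, by Beaud and Warzel \cite{BW1}. They are used in work on localization \cite{BW1,EKS,EK2} and on entanglement \cite{BW2,ARFS}.

Fischbacher and Stolz extended the bound to all connected graphs of bounded degree \cite[Theorem~5.2]{FS}; see also the exposition in \cite{Stolz}. Their proof follows \cite{EKS}. It first bounds the resolvent in a norm weighted by the degree function. It then conjugates the Hamiltonian by an exponential of the distance and estimates the resulting error in the weighted norm, using a lemma on the degree growth between neighboring configurations. Finally the exponent is tuned so that the error can be absorbed, and the conjugation is undone.

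The simplest earlier proof known to us is that of Abdul-Rahman, Fischbacher and Stolz \cite[Section~3]{ARFS}, which has been adapted to rings \cite{FSch} and applied to higher spins \cite{FO}. It replaces the degree growth lemma by a form bound of the hopping term relative to the potential, and retains the other steps. A commutator argument of Elgart and Klein \cite[Lemma~3.1]{EK1} gives a resolvent bound of a different kind for the chain, with decay in the distance between sites rather than between configurations.

The goal of this note is to show that the weighted resolvent estimate, the conjugation, the error estimate and the tuning can all be dropped. We use one feature of the model: at every configuration, the diagonal entry of the relevant operator exceeds the sum of the hopping amplitudes by a fixed factor. The resolvent can therefore be expanded in powers of the hopping term, with norms that decrease geometrically. To connect two sets at distance $r$ takes at least $r$ hops, so only the tail of the series contributes. This proves the theorem of \cite{FS} in its full range of parameters and with better constants.

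The ingredients are classical. Expanding an inverse around its diagonal is the random walk expansion, e.g.\ \cite{BFS}, and adding loops is the familiar passage to a lazy walk. That low powers of a finite range matrix vanish far from the diagonal is the basis of the decay bounds of Demko, Moss and Smith \cite{DMS}. The form bound in Lemma~\ref{lem:Q} is the one used in \cite{ARFS}, and \eqref{eq:U} below is a pointwise variant of the first inequalities in the proof in \cite{FS}. Our contribution is the observation that these two inequalities already suffice. The abstract bound \cite[Proposition~3.1]{ARFS} remains more general in one respect: it can also be applied inside spectral gaps, which are not part of the theorem considered here.

Section~\ref{sec:XXZ} introduces the model. The complete proof is in Sections~\ref{sec:loops} and~\ref{sec:bound} and uses no result from the literature. The consequences for eigenstates and spectral projections follow in Section~\ref{sec:decay}. Appendix~\ref{app:rate}, which is not needed elsewhere, extracts the optimal decay rate from the same series.

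\section{The XXZ model on a graph} \label{sec:XXZ}

\subsection{Configurations and symmetric products}

Let $\cG=(\cV,\cE)$ be a countable, connected, undirected graph without loops or multiple edges, with maximal degree $d<\infty$. Throughout we fix a particle number $N$ with $1\le N<|\cV|$. For $X\subset\cV$, let $\partial X$ be the set of edges with exactly one endpoint in $X$.

\begin{definition}
The \emph{$N$-th symmetric product} $\cG_N$ of $\cG$ has vertex set $\cV_N=\{X\subset\cV:|X|=N\}$. Two configurations are neighbors, written $X\sim Y$, if their symmetric difference $X\triangle Y$ belongs to $\cE$. We write $d_N$ for the graph distance on $\cG_N$ and, for $\cA,\cB\subset\cV_N$,
\begin{equation}
d_N(\cA,\cB)=\inf\{d_N(X,Y):X\in\cA,\ Y\in\cB\}.
\end{equation}
\end{definition}

The neighbors of $X$ are the sets $X\triangle e$ with $e\in\partial X$. Hence the degree of $X$ in $\cG_N$ is its surface measure $D_N(X):=|\partial X|$. Since $\cG$ is connected and $\emptyset\ne X\ne\cV$, we have $1\le D_N(X)\le Nd$.

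Functions on $\cV_N$ are identified with multiplication operators on $\ell^2(\cV_N)$, and $\chi_\cA$ is the indicator function of $\cA$. The adjacency operator of $\cG_N$ is $(A_Nf)(X)=\sum_{Y\sim X}f(Y)$.

\subsection{The $N$-particle Hamiltonian}

The XXZ Hamiltonian in the Ising phase $\Delta>1$ is the sum over all edges $\{x,y\}\in\cE$ of
\begin{equation}
h_{xy}=\frac14-S^3_xS^3_y-\frac1\Delta\left(S^1_xS^1_y+S^2_xS^2_y\right),
\end{equation}
where $S^1,S^2,S^3$ are the spin-$\frac12$ matrices. Let $\phi_X$ be the product state whose down-spins occupy $X$. If $\{x,y\}\in\partial X$, then $h_{xy}\phi_X=\frac12\phi_X-\frac1{2\Delta}\phi_{X\triangle\{x,y\}}$, and otherwise $h_{xy}\phi_X=0$. On the states with $N$ down-spins the Hamiltonian thus acts as the bounded self-adjoint operator
\begin{equation} \label{eq:HN}
H_N=-\frac1{2\Delta}A_N+\frac12D_N\qquad\text{on }\ell^2(\cV_N).
\end{equation}
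As in \cite{FS}, we take \eqref{eq:HN} as the definition for both finite and infinite graphs.

\subsection{Droplet configurations}

Let $D_{N,min}=\min_X D_N(X)$. For $k\in\N_0$ put
\begin{equation}
K:=D_{N,min}+k,\qquad \cV_{N,k}:=\{X\in\cV_N:D_N(X)<K\},\qquad P_{N,k}:=\chi_{\cV_{N,k}}.
\end{equation}
The elements of $\cV_{N,1}$ have minimal surface measure and are called \emph{classical droplets}. Larger values of $k$ also admit configurations with several clusters.

\section{Combes-Thomas bounds} \label{sec:CT}

In the proofs we omit the indices $N$ and $k$, writing $H$, $A$, $D$ and $P$.

\subsection{Adding loops to $\cG_N$} \label{sec:loops}

We attach loops to each configuration of degree less than $K$ until its degree equals $K$. The new degree function and the new normalized adjacency operator are
\begin{equation} \label{eq:MQ}
M:=\max\{D,K\},\qquad Q:=M^{-1/2}(A+M-D)M^{-1/2}.
\end{equation}
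The matrix element $Q(X,Y)$ vanishes unless $d_N(X,Y)\le1$.

\begin{lemma} \label{lem:Q}
The operator $Q$ is self-adjoint and $\|Q\|\le1$.
\end{lemma}

\begin{proof}
Self-adjointness is clear. For $f\in\ell^2(\cV_N)$,
\begin{equation} \label{eq:form}
|\langle f,Af\rangle|\le\sum_X\sum_{Y\sim X}\frac{|f(X)|^2+|f(Y)|^2}{2}=\langle f,Df\rangle .
\end{equation}
As $M-D\ge0$, this gives $-M\le A+M-D\le M$, i.e., $-1\le Q\le1$.
\end{proof}

\subsection{Decay of the Green function} \label{sec:bound}

We consider the same parameters as \cite[Theorem~5.2]{FS}, namely
\begin{equation} \label{eq:hyp}
0<\delta\le\frac K2,\qquad E\le\Big(1-\frac1\Delta\Big)\Big(\frac K2-\delta\Big),\qquad \lambda\ge\frac k2\Big(1-\frac1\Delta\Big),
\end{equation}
and set
\begin{equation}
\kappa:=\frac{2\delta(\Delta-1)}{K}.
\end{equation}

\begin{theorem} \label{thm:CT}
Let $1\le N<|\cV|$ and $k\in\N_0$, and assume \eqref{eq:hyp}. Then $H_N+\lambda P_{N,k}-E$ has a bounded inverse, and for all $\cA,\cB\subset\cV_N$,
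\begin{equation} \label{eq:CT}
\|\chi_\cA(H_N+\lambda P_{N,k}-E)^{-1}\chi_\cB\|\le\frac1{\delta(1-1/\Delta)}\,(1+\kappa)^{-d_N(\cA,\cB)}.
\end{equation}
In particular, the bound of Fischbacher and Stolz holds:
\begin{equation} \label{eq:FS}
\|\chi_\cA(H_N+\lambda P_{N,k}-E)^{-1}\chi_\cB\|\le\frac{4D_{N,min}}{\delta(1-1/\Delta)}\left(1+\frac{\delta(\Delta-1)D_{N,min}}{(D_{N,min}+k)^2\sqrt d}\right)^{-d_N(\cA,\cB)}.
\end{equation}
\end{theorem}

\begin{proof}
Define the functions $U:=(\Delta-1)D+2\Delta(\lambda P-E)$ and $J:=1+U/M$. By \eqref{eq:HN} and \eqref{eq:MQ},
\begin{equation} \label{eq:factor}
2\Delta(H+\lambda P-E)=D-A+U=M^{1/2}(J-Q)M^{1/2}.
\end{equation}
We have $D+kP\ge M$, because $M=K\le D+k$ on $\cV_{N,k}$ and $M=D$ elsewhere. So \eqref{eq:hyp} and $M/K\ge1$ give
\begin{equation} \label{eq:U}
U\ge(\Delta-1)\big(M-(K-2\delta)\big)\ge(\Delta-1)\Big(M-(K-2\delta)\frac MK\Big)=\kappa M.
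\end{equation}
Thus $J\ge1+\kappa$. By Lemma~\ref{lem:Q}, $J-Q$ is invertible with
\begin{equation} \label{eq:series}
(J-Q)^{-1}=\sum_{n=0}^\infty(J^{-1}Q)^nJ^{-1},
\end{equation}
where the $n$-th term has norm at most $(1+\kappa)^{-n-1}$.

Let $r=d_N(\cA,\cB)$. Since $J$ is diagonal and each factor $Q$ moves a configuration by at most one step, the terms with $n<r$ vanish between $\chi_\cA$ and $\chi_\cB$. The function $M^{-1/2}\le K^{-1/2}$ commutes with $\chi_\cA$ and $\chi_\cB$, so \eqref{eq:factor} yields
\begin{equation}
\|\chi_\cA(H+\lambda P-E)^{-1}\chi_\cB\|\le\frac{2\Delta}{K}\sum_{n\ge r}(1+\kappa)^{-n-1}=\frac{2\Delta}{K\kappa}\,(1+\kappa)^{-r}.
\end{equation}
This is \eqref{eq:CT}. It implies \eqref{eq:FS} because $1\le D_{N,min}\le K$ and $d\ge1$.
\end{proof}

The following remarks explain the role of the loops and recover the extensions of the theorem mentioned in \cite[Remarks~5.3--5.5]{FS}.

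\begin{remark}
The matrix $M^{-1}(A+M-D)$ is stochastic, and \eqref{eq:series} describes the corresponding random walk, which survives each step with probability $J^{-1}\le(1+\kappa)^{-1}$. The loops serve only to improve the prefactor. With $D$ in place of $M$ in the definitions of $Q$ and $J$, the same series gives \eqref{eq:CT} with an extra factor $K/D_{N,min}$, which is too large for \eqref{eq:FS} when $k$ is large.
\end{remark}

\begin{remark} \label{rem:ext}
The only property of the function $J$ that was used is $|J|\ge1+\kappa$. Suppose we replace $E$ by a complex number $z$ with $\operatorname{Re}z\le E$, and add to $H_N$ a potential $V\ge0$, such as $V(X)=\sum_{x\in X}v(x)$ for a non-negative exterior field $v$. Neither change decreases $\operatorname{Re}J$. Hence \eqref{eq:CT} holds for $(H_N+V+\lambda P_{N,k}-z)^{-1}$ with the same constants. Here $V$ may be unbounded, since \eqref{eq:factor} holds on its domain and \eqref{eq:series} involves only $J^{-1}$.
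\end{remark}

\begin{remark}
The proof also applies to the compression of $H_N+\lambda P_{N,k}$ to $\ell^2(\mathcal S)$ for any $\mathcal S\subset\cV_N$, because compressing $Q$ increases neither its norm nor the length of its steps. Taking $\mathcal S=\cV_N\setminus\cV_{N,k}$, where $P_{N,k}$ vanishes, gives \eqref{eq:CT} for the resolvent of the compression of $H_N$ itself.
\end{remark}

\subsection{Consequences for eigenstates and spectral projections} \label{sec:decay}

Let $k\ge1$ and $\lambda=\frac k2(1-\frac1\Delta)$. By \eqref{eq:form} we have $H_N\ge0$. Every energy $E$ with $0\le E<\frac12(1-\frac1\Delta)K$ can be written as
\begin{equation}
E=\Big(1-\frac1\Delta\Big)\Big(\frac K2-\delta\Big)\qquad\text{with }0<\delta\le\frac K2 .
\end{equation}
We fix such an energy and write $R(z)=(H_N+\lambda P_{N,k}-z)^{-1}$.

\subsubsection{Eigenstates}

If $H_N\psi=E\psi$, then $\psi=\lambda R(E)P_{N,k}\psi$, as in \cite{FS}. Theorem~\ref{thm:CT} gives, for all $\cA\subset\cV_N$,
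\begin{equation}
\|\chi_\cA\psi\|\le\frac{k}{2\delta}\,(1+\kappa)^{-d_N(\cA,\cV_{N,k})}\,\|P_{N,k}\psi\|.
\end{equation}

\subsubsection{Spectral projections}

Let $\Pi$ be the spectral projection of $H_N$ for the interval $[0,E]$. Its decay was proven in \cite{FS} assuming a spectral gap above $E$, and in finite volume without this assumption in \cite{BW2,ARFS}. Rosenblum's contour solution of the Sylvester equation \cite{Rosenblum} gives a brief argument that covers both cases.

\begin{proposition}
For all $\cA\subset\cV_N$,
\begin{equation}
\|\chi_\cA\Pi\|\le\frac{kK}{\delta^2}\Big(1+\frac\kappa2\Big)^{-d_N(\cA,\cV_{N,k})}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the positively oriented circle around $0$ of radius $\rho=\frac12(1-\frac1\Delta)(K-\delta)>E$. We apply Remark~\ref{rem:ext} with $\rho$ and $\delta/2$ in place of $E$ and $\delta$. It shows that $R(z)$ is analytic on and inside $\Gamma$, and that there
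\begin{equation} \label{eq:Rz}
\|\chi_\cA R(z)P\|\le\frac{2}{\delta(1-1/\Delta)}\Big(1+\frac\kappa2\Big)^{-d_N(\cA,\cV_{N,k})}.
\end{equation}
For $z\in\Gamma$ put $F(z)=\Pi(z-H\Pi)^{-1}$. Since $0\le H\Pi\le E$, we have $\|F(z)\|\le(\rho-E)^{-1}$ and $\frac1{2\pi i}\oint_\Gamma F(z)\,dz=\Pi$. The identity $(H+\lambda P-z)F(z)=\lambda PF(z)-\Pi$ gives $F(z)=\lambda R(z)PF(z)-R(z)\Pi$. The last term integrates to zero, and so
\begin{equation}
\chi_\cA\Pi=\frac{\lambda}{2\pi i}\oint_\Gamma\chi_\cA R(z)PF(z)\,dz .
\end{equation}
The norm of the right-hand side is at most $\lambda\rho/(\rho-E)$ times the bound in \eqref{eq:Rz}. As $\rho/(\rho-E)\le K/\delta$, the claim follows.
\end{proof}

\appendix

\section{The optimal decay rate} \label{app:rate}

Replacing the powers of $Q$ by Chebyshev polynomials, as in \cite{DMS} and in Carne's bound for reversible Markov chains \cite{Carne}, improves the rate $\log(1+\kappa)$. The new rate is asymptotic to $\sqrt{2\kappa}$ for small $\kappa$.

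\begin{proposition}
Under the assumptions of Theorem~\ref{thm:CT}, define $\gamma>0$ by $\cosh\gamma=1+\kappa$. Then
\begin{equation}
\|\chi_\cA(H_N+\lambda P_{N,k}-E)^{-1}\chi_\cB\|\le\frac1{\delta(1-1/\Delta)}\cdot\frac1{\cosh\big(\gamma\, d_N(\cA,\cB)\big)} .
\end{equation}
\end{proposition}

\begin{proof}
The matrix elements of $Q$ are non-negative. By \eqref{eq:series}, those of $(J-Q)^{-1}$ are therefore bounded in modulus by those of $G:=(1+\kappa-Q)^{-1}$. In view of \eqref{eq:factor}, the norm in question is at most $\frac{2\Delta}K\|\chi_\cA G\chi_\cB\|$.

We may assume that $r=d_N(\cA,\cB)$ is finite. The Chebyshev polynomial $T_r$ has degree $r$, is bounded by $1$ on $[-1,1]$, and satisfies $T_r(1+\kappa)=\cosh(\gamma r)$. With $p=T_r/\cosh(\gamma r)$, the function $(1-p(t))/(1+\kappa-t)$ is a polynomial of degree less than $r$ (zero if $r=0$). Hence $\chi_\cA G\chi_\cB=\chi_\cA G\,p(Q)\chi_\cB$. By Lemma~\ref{lem:Q} and the spectral theorem, this has norm at most $1/(\kappa\cosh(\gamma r))$.
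\end{proof}

As a function of $\kappa$, the rate $\gamma$ cannot be improved. Take $\cG=\Z$, $N=1$ and $k=0$, with $E$ as large as \eqref{eq:hyp} allows. Then $2\Delta(H_1-E)=2\cosh\gamma-A_1$, and the Green function is $(H_1-E)^{-1}(x,y)=\Delta e^{-\gamma|x-y|}/\sinh\gamma$.

\end{document}
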